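\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{pf}{\noindent\textit{Proof}: \ignorespaces}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\n}{\mathsf{N}}
\newcommand{\g}{\mathsf{G}}
\newcommand{\pp}{\mathsf{P}}
\newcommand{\rh}{\varrho}
\newcommand{\Hp}{H_{\mathrm p}}
\newcommand{\Ep}{E_{\mathrm p}}
\newcommand{\Heuc}{H_{\mathrm{euc}}}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large\bf Ground state of the infrared regular Nelson model\\[0.2cm]
by periodic cutting of the time axis}
\end{center}
\begin{center}
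Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\begin{abstract}
We give a short proof of the theorem of L\H{o}rinczi, Minlos and Spohn that the three
dimensional massless Nelson Hamiltonian, taken over a Gaussian measure with shifted mean, has
a unique positive ground state and, after subtraction of its ground state energy, is unitarily
equivalent to the Euclidean Hamiltonian. The cluster expansion is replaced by an average over
periodic cuts of the time axis and H\"older's inequality. The charge is arbitrary.
\end{abstract}
\end{titlepage}

\section{Introduction}

In three space dimensions the Nelson model \cite{Nel} of a confined particle interacting with a
massless scalar field has no ground state in Fock space \cite{LMS1}. This can be repaired by
shifting the mean of the field \cite{A,LMS2}. L\H{o}rinczi, Minlos and Spohn showed that for
small charge the shifted Hamiltonian has a unique, strictly positive ground state and that, up to
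an additive constant, it is unitarily equivalent to the generator of the interacting Euclidean
process \cite[Theorem 2.3]{LMS2}. Their proof, including the construction of that process, rests
on the cluster expansion of \cite{LM}. Here we obtain the theorem and the process, for every
charge, from one elementary estimate. The last section relates the result to the unshifted model
and to the operator theoretic proofs.

The model is specified by the action
\begin{equation}
\int\Big(\frac12\dot q_t^2+V(q_t)\Big)dt
+\iint\Big(\frac12(\partial_t\xi_t(x))^2+\frac12|\nabla\xi_t(x)|^2+\rh(x-q_t)\xi_t(x)\Big)dx\,dt
\end{equation}
of a particle path $q_t\in\R^3$ and a real field $\xi_t(x)$, $x\in\R^3$. As in \cite{LMS2}, $V$ is
continuous and $V(q)/|q|^{2\alpha}$ has a finite positive limit at infinity for some $\alpha>1$.
The form factor $\rh$ is real, smooth and rapidly decreasing, with total charge
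$e=\int\rh\,dx$. Of its unitary Fourier transform we need only $\hat\rh\in L^2\cap L^\infty$,
which makes $\int|\hat\rh(k)|^2|k|^{-p}dk$ finite for $0\le p<3$.

A charged particle carries a Coulomb field, and this decays too slowly for a Gaussian field with
that mean to have a density relative to the centred one. One therefore assigns a static source
$u$ of charge $e$ to the free field and treats only the neutral remainder $\rh_q$ as interaction,
\begin{equation}
\hat u=\hat\rh\,\hat h,\qquad \rh_q=\rh(\,\cdot-q)-u,\qquad
\hat\rh_q(k)=\hat\rh(k)\big(e^{-ik\cdot q}-\hat h(k)\big).
\end{equation}
Here $\hat h$ is real, even, bounded and continuously differentiable, with $\hat h(0)=1$. Fix
$b\ge1$ such that $|1-\hat h(k)|\le b|k|$, and put $r(q)=(|q|+b)^2$. Then
\begin{equation}\label{two}
|\hat\rh_q(k)|\le(1+\|\hat h\|_\infty)\,|\hat\rh(k)|,\qquad
|\hat\rh_q(k)|\le r(q)^{1/2}\,|k|\,|\hat\rh(k)|.
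\end{equation}
Thus neutrality gains a factor $|k|$, at the price of a factor growing with $|q|$.

The usual way to a ground state by functional integration \cite{Spo,LMS2} is to integrate out the
field, cut the time axis at $t=0$, and bound the energy between the two halves. Because of the
factor $r$, this calls for estimates on the distribution of $q_t$ which are uniform in $t$ and in
the volume, and in \cite{LMS2} these come from the cluster expansion. We cut instead at all
points of a grid of spacing $T$ and average over the position of the grid. Two times $s<t$ are
then separated with probability at most $(t-s)/T$. As a result, the averaged energy across the
cuts is bounded, path by path, by a constant times $T^{-1}\int r(q_t)dt$. This is a change of
order $1/T$ in the potential, so the loss per period is bounded independently of $T$. We will
see that this forces a ground state.

Averaging has precedents. Hinrichs and Polzer \cite{HP} average over the position of a single
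cut, and derive ground state criteria for finite dimensional systems coupled to a Bose field.
Averaging over the translates of a periodic partition is the sliding method known from Coulomb
systems \cite{CLY,GS}. Our contribution is its use in Lemma \ref{key} and the compactness
argument which follows. The remaining steps of Section 2, the Perron--Frobenius argument and the
ground state transformation, are standard \cite{Gro,BHLMS,LMS1} and are written out for
completeness.

\section{Ground state in the infrared regular representation}

We begin with the free processes, for which \cite{Sim,LHB} are general references. Let
$\psi_0>0$ be the normalized ground state of $\Hp=-\frac12\Delta+V$, with eigenvalue $\Ep$. The
particle is described by the stationary reversible Markov process $\N^0$ with invariant measure
$d\n^0=\psi_0^2\,dq$, given on the time interval $[0,L]$ by
\begin{equation}\label{N0}
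d\N^0=\psi_0(q_0)\psi_0(q_L)\exp\Big(-\int_0^L(V(q_t)-\Ep)\,dt\Big)d\mathcal W,
\end{equation}
where $\mathcal W$ is Wiener measure with Lebesgue initial distribution. Its transition density
$p_t$ relative to $\n^0$ is square integrable, by the Golden--Thompson--Symanzik inequality
\cite{Sim}:
\begin{equation}\label{HS}
\iint p_t^2\,d\n^0d\n^0=\operatorname{tr}e^{-2t(\Hp-\Ep)}
\le\frac{e^{2t\Ep}}{(4\pi t)^{3/2}}\int e^{-2tV}dq<\infty .
\end{equation}
The field is described by the stationary reversible Gaussian Markov process $\G$, with invariant
measure $\g$, whose mean and covariance are
\begin{equation}\label{G}
\E_\G[\xi_t(f)]=-\int\frac{\hat u^*\hat f}{|k|^2}\,dk=:\int\gamma f\,dx,\qquad
\operatorname{cov}_\G(\xi_s(f),\xi_t(g))=\int\frac{\hat f^*\hat g}{2|k|}\,e^{-|k||t-s|}dk .
\end{equation}
By continuity in $L^2(\G)$, $\xi_t(f)$ is defined for all real $f$ with
$\hat f\in L^2\cap L^\infty$. We realize $\G$ on $C(\R,\mathcal B)$, where
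$\mathcal B\subset\mathcal S'(\R^3)$ is a weighted Sobolev space of negative order into which
$L^\infty(\R^3)$ embeds continuously.

Write $X_t=(q_t,\xi_t)$, $\p^0=\N^0\times\G$, $\pp^0=\n^0\times\g$ and $\HH^0=L^2(\pp^0)$. All
functions may be taken real. The generator of $\p^0$ is unitarily equivalent to the sum of
$\Hp-\Ep$ and the free field energy, so its kernel consists of the constants. Hence
\begin{equation}\label{mix}
\lim_{t\to\infty}\E_{\p^0}[F(X_0)G(X_t)]=(F,1)(1,G),\qquad F,G\in\HH^0 .
\end{equation}
For a time interval $I$ let
\[
S_I=\int_I\xi_t(\rh_{q_t})\,dt,\qquad R_I=\int_I r(q_t)\,dt .
\]
The Hamiltonian $H$ of \cite{LMS2} is the self-adjoint operator on $\HH^0$ defined by
\begin{equation}\label{H}
(F,e^{-tH}G)=\E_{\p^0}\big[F(X_0)\,e^{-S_{[0,t]}}\,G(X_t)\big].
\end{equation}
That (\ref{H}) defines such an operator, bounded from below, is the Feynman--Kac--Nelson formula
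\cite[Chapter 6]{LHB} for the Fock space operator (\ref{fock}) below. We put
$E_0=\inf\operatorname{spec}H$.

Integration over the Gaussian field gives $\E_\G[e^{-S_I}]=e^{A_I}$, where
\begin{equation}\label{A}
A_I=-\int_IU(q_t)\,dt+\iint_{s<t,\ s,t\in I}W(q_s,q_t,t-s)\,ds\,dt,
\end{equation}
\[
U(q)=-\int\frac{\hat u^*\hat\rh_q}{|k|^2}\,dk,\qquad
W(q,q',t)=\int\frac{\hat\rh_q^{\,*}\,\hat\rh_{q'}}{2|k|}\,e^{-|k|t}\,dk .
\]
The first bound in (\ref{two}) shows that $U$ is bounded and that
$\int_0^\infty\sup_{q,q'}|W(q,q',t)|\,dt<\infty$. The second gives
$|W(q,q',t)|\le\frac12(r(q)+r(q'))\,w(t)$ with $w(t)=\frac12\int|k||\hat\rh|^2e^{-|k|t}dk$.
Consequently, for every path,
\begin{equation}\label{bounds}
|A_I|\le c_0|I|,\qquad
\iint_{s<t,\ s,t\in I}(t-s)\,|W(q_s,q_t,t-s)|\,ds\,dt\le c_1R_I,
\end{equation}
with a constant $c_0$ and $c_1=\int_0^\infty t\,w(t)\,dt=\int|\hat\rh|^2(2|k|)^{-1}dk<\infty$.

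Let $\Pi$ be the orthogonal projection of $\HH^0$ onto the functions of $q$ alone, and let
$K_t=\Pi e^{-tH}\Pi$. For $f,g\in L^2(\n^0)$ we then have
\begin{equation}\label{K}
(f,K_tg)=\E_{\N^0}\big[f(q_0)\,e^{A_{[0,t]}}\,g(q_t)\big],\qquad \|K_t\|\le e^{-tE_0}.
\end{equation}

\begin{lemma}\label{key}
There is $\kappa>0$ such that $\|K_T\|\ge\kappa\,e^{-TE_0}$ for all $T>0$.
\end{lemma}
\begin{pf}
Put $Z(L)=(1,e^{-LH}1)$. For bounded $F$ with $\|F\|=1$ and $L\ge1$, Jensen's inequality for the
spectral measure of $F$ and (\ref{H}) give
$(F,e^{-H}F)^L\le(F,e^{-LH}F)\le\|F\|_\infty^2Z(L)$. Such $F$ are dense in the unit sphere, and
$Z(L)\le e^{-LE_0}$. Hence
\begin{equation}\label{rate}
\lim_{L\to\infty}Z(L)^{1/L}=e^{-E_0}.
\end{equation}

Fix $T$, let $L=(n+1)T$, and write $A=A_{[0,L]}$, $R=R_{[0,L]}$. For $0<y<T$ cut $[0,L]$ at the
points $y,y+T,\dots,y+nT$. Let $A^y$ be the sum of $A_I$ over the resulting $n+2$ intervals, and
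let $\bar A=T^{-1}\int_0^TA^y\,dy$. By Jensen's inequality, the Markov property of $\N^0$ and
(\ref{K}),
\begin{equation}\label{cut}
\E_{\N^0}\big[e^{\bar A}\big]\le\frac1T\int_0^T(1,K_yK_T^{\,n}K_{T-y}1)\,dy
\le e^{-TE_0}\|K_T\|^n .
\end{equation}
The difference $A-A^y$ is the integral of $W$ over the pairs $s<t$ separated by a cut. A given
pair is separated for a set of $y$ of measure at most $t-s$. Therefore (\ref{bounds}) gives
$A\le\bar A+\theta R$ with $\theta=c_1/T$, that is,
\[
(1+\theta)A\le\bar A+\theta(A+R).
\]
By H\"older's inequality,
\begin{equation}\label{holder}
Z(L)^{1+\theta}=\big(\E_{\N^0}[e^A]\big)^{1+\theta}
\le\E_{\N^0}\big[e^{\bar A}\big]\,\big(\E_{\N^0}[e^{A+R}]\big)^{\theta}.
\end{equation}
Since $V$ grows faster than $r$, the constant $c_2=c_0+\Ep+\sup(r-V)$ is finite. From (\ref{N0})
and (\ref{bounds}),
\[
\E_{\N^0}[e^{A+R}]\le e^{c_2L}\int\psi_0\,e^{L\Delta/2}\psi_0\,dq\le e^{c_2L}.
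\]
Inserting this and (\ref{cut}) in (\ref{holder}), and using $\theta L=(n+1)c_1$, we get
\[
Z(L)^{1+\theta}\le e^{-TE_0}\,\|K_T\|^n\,e^{(n+1)c_1c_2}.
\]
Take the $(n+1)$-th root and let $n\to\infty$. By (\ref{rate}),
$e^{-(T+c_1)E_0}\le\|K_T\|\,e^{c_1c_2}$. This is the claim, with $\kappa=e^{-c_1(E_0+c_2)}$.
\end{pf}

\begin{lemma}\label{gs}
$E_0$ is a simple eigenvalue of $H$, with a normalized eigenfunction $\Psi_0$ which is strictly
positive $\pp^0$-almost everywhere.
\end{lemma}
\begin{pf}
By (\ref{K}) and (\ref{bounds}), $K_2$ has a nonnegative kernel bounded by $e^{2c_0}p_2$, so it is
Hilbert--Schmidt by (\ref{HS}). Thus $B=e^{-H}\Pi$ is compact, because $B^*B=K_2$. For $T\ge2$,
\[
e^{TE_0}K_T=e^{2E_0}\,B^*e^{-(T-2)(H-E_0)}B .
\]
If $E_0$ were not an eigenvalue, then $e^{-(T-2)(H-E_0)}$ would tend to zero strongly as
$T\to\infty$, and the right hand side would tend to zero in norm. This contradicts Lemma
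\ref{key}.

Let $\Psi$ be a real eigenfunction for $E_0$. By (\ref{H}),
$\|\Psi\|^2\le(|\Psi|,e^{-(H-E_0)}|\Psi|)$. Hence $|\Psi|$ belongs to the eigenspace, and so do
the positive and negative parts of $\Psi$. If $\Phi\ge0$ is a nonzero element of the eigenspace
and $\pp^0(D)>0$, then
\[
(1_D,\Phi)=e^{tE_0}\,\E_{\p^0}\big[1_D(X_0)\,e^{-S_{[0,t]}}\,\Phi(X_t)\big]>0
\]
for large $t$, by (\ref{mix}). So $\Phi>0$ almost everywhere. It follows that every real
eigenfunction for $E_0$ has a strict sign, and no two of them can be orthogonal.
\end{pf}

We turn to the interacting process. For $\Theta\in\HH^0$ with $\Theta\ge0$, $\Theta\ne0$, define
the probability measure
\begin{equation}\label{PT}
d\p_T^\Theta=\frac{\Theta(X_{-T})\,e^{-S_{[-T,T]}}\,\Theta(X_T)}{(\Theta,e^{-2TH}\Theta)}\;d\p^0 .
\end{equation}
The finite volume measure of \cite{LMS2} is $\p_T=\p_T^1$. Other $\Theta$ will be needed only in
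Section 3.

\begin{lemma}\label{lim}
As $T\to\infty$, $\p_T^\Theta$ converges in total variation on every bounded time interval to a
probability measure $\p$ on $C(\R,\R^3\times\mathcal B)$, independent of $\Theta$. On
$[-\ell,\ell]$ it is given by
\begin{equation}\label{P}
d\p=e^{2\ell E_0}\,\Psi_0(X_{-\ell})\,e^{-S_{[-\ell,\ell]}}\,\Psi_0(X_\ell)\,d\p^0 .
\end{equation}
\end{lemma}
\begin{pf}
By the spectral theorem, $\Theta_t=e^{-t(H-E_0)}\Theta$ converges in $\HH^0$ to
$(\Psi_0,\Theta)\Psi_0$, and $(\Psi_0,\Theta)>0$. By the Markov property and reversibility of
$\p^0$, the restriction of $\p_T^\Theta$ to $[-\ell,\ell]$, $\ell<T$, has the density
\[
\|\Theta_T\|^{-2}\,e^{2\ell E_0}\,\Theta_{T-\ell}(X_{-\ell})\,e^{-S_{[-\ell,\ell]}}\,
\Theta_{T-\ell}(X_\ell).
\]
By (\ref{H}), the bilinear map
$(F,G)\mapsto F(X_{-\ell})e^{-S_{[-\ell,\ell]}}G(X_\ell)$ is bounded from $\HH^0\times\HH^0$ to
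$L^1(\p^0)$. So the densities converge in $L^1(\p^0)$ to the one in (\ref{P}). The limits are
consistent in $\ell$, and Kolmogorov's extension theorem yields $\p$.
\end{pf}

Let $\pp$ be the distribution of $X_0$ under $\p$. The Euclidean Hamiltonian $\Heuc$ is defined
on $\HH=L^2(\pp)$ by
\begin{equation}\label{euc}
(F,e^{-t\Heuc}G)_\HH=\E_\p[F(X_0)G(X_t)],\qquad t\ge0 .
\end{equation}
That this is a self-adjoint contraction semigroup is part of what we now prove.

\begin{theorem}\label{main}
For every charge $e$, $H$ has a unique ground state $\Psi_0$, which is strictly positive. The
limit $\p=\lim_{T\to\infty}\p_T$ exists and is a stationary reversible Markov process with
$d\pp=\Psi_0^2\,d\pp^0$. The operators $H-E_0$ and $\Heuc$ are unitarily equivalent.
\end{theorem}
\begin{pf}
The ground state and the limit are given by Lemmas \ref{gs} and \ref{lim}. For $t_1<\dots<t_m$
and bounded $F_1,\dots,F_m$, (\ref{P}) and (\ref{H}) give
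\[
\E_\p\Big[\prod_{j=1}^mF_j(X_{t_j})\Big]
=\big(\Psi_0,\,F_1e^{-(t_2-t_1)(H-E_0)}F_2\cdots e^{-(t_m-t_{m-1})(H-E_0)}F_m\Psi_0\big).
\]
Thus $\p$ is the stationary Markov process with invariant measure $\Psi_0^2\,d\pp^0$ and
transition operators $\Psi_0^{-1}e^{-t(H-E_0)}\Psi_0$. Since $\Psi_0>0$, multiplication by
$\Psi_0$ is a unitary map from $\HH$ onto $\HH^0$. Hence the transition operators form a strongly
continuous semigroup of self-adjoint contractions on $\HH$. In particular $\p$ is reversible, and
(\ref{euc}) holds with $\Heuc=\Psi_0^{-1}(H-E_0)\Psi_0$.
\end{pf}

\section{Relation to the standard representation}

The proof of the theorem is complete. It is also shown in \cite{LMS2} that $\p$ is the path
measure of the original, unshifted model. We check that this too holds for all charges and
without cluster expansion. Let $\p_T^\circ$ be the measure $\p_T$ formed with $u=0$.

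\begin{proposition}
$\p_T^\circ$ converges weakly to $\p$ on every bounded time interval. In particular, $\p$ and
$\Heuc$ do not depend on $h$.
\end{proposition}
\begin{pf}
We first compare the two measures at finite $T$. Let $\CC$ be the space-time covariance operator
in (\ref{G}), so that $\gamma=-\CC u$ with $u$ regarded as constant in time. Let
$J=1_{[-T,T]}(t)\rh_{q_t}$ and $j=1_{[-T,T]}(t)u$. Under $\p_T$ a particle path has weight
$\exp(-\langle J,\gamma\rangle+\frac12\langle J,\CC J\rangle)$, and given the path the field is
Gaussian with covariance $\CC$ and mean $\gamma-\CC J$. Under $\p_T^\circ$ the weight is
$\exp(\frac12\langle J+j,\CC(J+j)\rangle)$ and the mean is $-\CC(J+j)$. Hence $\p_T^\circ$ is
the image of the normalized measure $e^{-Y}d\p_T$ under $\xi\mapsto\xi+\delta$, where
$\delta=\CC(u-j)$ and $Y=\langle J,\delta\rangle$. For $|t|\le T$,
\[
\delta_t=\beta_{T-t}+\beta_{T+t},\qquad \hat\beta_\tau(k)=\frac{\hat u(k)}{2|k|^2}\,e^{-|k|\tau}.
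\]
Since $\|\hat\beta_\tau\|_{L^1}\to0$ as $\tau\to\infty$, the shift tends to zero in $\mathcal B$,
uniformly on bounded time intervals. It remains to show that the factor $e^{-Y}$ does not change
the limit. Below, $C$ denotes constants independent of $T\ge1$ and of $M$.

We have $Y=\int_{-T}^T(\varphi(q_t,T-t)+\varphi(q_t,T+t))\,dt$ with
$\varphi(q,\tau)=\int\rh_q\beta_\tau\,dx$. By (\ref{two}), $\varphi$ is bounded and
\begin{equation}\label{phi}
|\varphi(q,\tau)|\le C\,r(q)\int\frac{|\hat\rh(k)|^2}{|k|}\,e^{-|k|\tau}dk
\le\frac{C\,r(q)}{(1+\tau)^2}.
\end{equation}
For $\lambda>0$ the potential $V-\lambda r$ satisfies our assumptions. By (\ref{N0}), the
boundedness of its semigroup (\ref{H}) means that
$\E_{\p^0}[F(X_0)e^{-S_{[0,1]}+\lambda R_{[0,1]}}G(X_1)]\le C_\lambda\|F\|\|G\|$. We apply this
to functions of the form $e^{-t(H-E_0)}1$, which have norm at most one. Since
$e^{2TE_0}Z(2T)\ge(1,\Psi_0)^2$, we obtain
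\begin{equation}\label{mom}
\E_{\p_T}\big[e^{\lambda R_I}\big]\le C_\lambda\,e^{E_0}(1,\Psi_0)^{-2}
\quad\text{for all unit intervals } I\subset[-T,T].
\end{equation}

For an integer $M\ge1$, define $Y_M$ like $Y$ with $\varphi(q,\tau)$ replaced by zero for
$\tau>M$. By (\ref{phi}), $|Y|,|Y_M|\le\Lambda$ and $|Y-Y_M|\le\Lambda_M$, where $\Lambda$ and
$\Lambda_M$ are positive linear combinations of the $R_I$ in (\ref{mom}) with total weight at
most $C$ and $C/M$, respectively. From (\ref{mom}), convexity gives
$\E_{\p_T}[e^{2\Lambda}]\le C$ and Minkowski's inequality gives
$\E_{\p_T}[\Lambda_M^2]^{1/2}\le C/M$. Therefore
\[
\E_{\p_T}\big|e^{-Y}-e^{-Y_M}\big|\le\E_{\p_T}\big[\Lambda_Me^{\Lambda}\big]\le C/M,\qquad
\E_{\p_T}\big[e^{-Y}\big]\ge e^{-\E_{\p_T}[\Lambda]}\ge1/C .
\]
So the normalized measures $e^{-Y}d\p_T$ and $e^{-Y_M}d\p_T$ differ by at most $C/M$ in total
variation. For $T>M$ the second one agrees on $[-T+M,T-M]$ with $\p_{T-M}^\Theta$, where
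\[
\Theta(X_0)=\E_{\p^0}\Big[\exp\Big(-S_{[0,M]}-\int_0^M\varphi(q_t,M-t)\,dt\Big)\,\Big|\,X_0\Big].
\]
This function does not depend on $T$, and it belongs to $\HH^0$ because
$0<\Theta\le e^{CM}e^{-MH}1$. Apply Lemma \ref{lim}, and then let $M\to\infty$.
\end{pf}

Finally we compare with the work done in Fock space. Multiplication by $\psi_0$, centring of the
field and the Wiener--It\^o transform carry $H$ into \cite[Section 3]{LMS2}
\begin{equation}\label{fock}
\Hp-\Ep+U(q)+\int|k|\,a^*(k)a(k)\,dk
+\int\frac{\hat\rh_q^{\,*}(k)\,a(k)+\hat\rh_q(k)\,a^*(k)}{\sqrt{2|k|}}\,dk .
\end{equation}
By the first bound in (\ref{two}), the last term is infinitesimally bounded relative to the field
energy. For $\hat h\equiv1$ this is the Hamiltonian of Arai \cite{A}, who proved that it has a
ground state at all couplings. The absence of a smallness condition in Lemma \ref{gs} is thus not
new. Sasaki \cite{Sas} and Panati \cite{Pan} replaced confinement by a binding condition, and
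Hiroshima and Matte \cite{HM} also removed the ultraviolet cutoff. We do not treat these
extensions. The operator theoretic proofs, like that of G\'erard \cite{Ger} in the infrared
regular case, first construct ground states of massive or cut-off Hamiltonians. They then remove
the regularization by pull-through estimates and compactness in Fock space. In Section 2 there is
no regularization to remove, and the only compact operator needed comes from the heat kernel of
the particle.

\end{document}
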